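\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\AndG}{\textsc{and}}
\newcommand{\OrG}{\textsc{or}}
\newcommand{\Grow}{\textsc{Grow}}
\newcommand{\Hit}{\textsc{Hit}}
\newcommand{\Free}{\textsc{Free}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\lnk}{link}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}

\title{Learning Read-Once Formulas Using Near-Linearly Many Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A system whose components are connected in series and in parallel is described by a read-once formula: a tree of \AndG{} and \OrG{} gates in which each variable labels at most one leaf. We study how many queries are needed to learn such a formula exactly. In 1993, Angluin, Hellerstein and Karpinski showed that $O(n^2)$ membership queries suffice for monotone formulas over $n$ variables, while counting shows that $\Omega(n\log n)$ are necessary.

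We close this gap. A deterministic polynomial-time algorithm learns every monotone read-once formula with $k$ leaves using $O(k\log n)$ membership queries. If each answer is correct only with constant probability $p>\frac12$, it succeeds with probability $1-\delta$ using $O(k\log(n/\delta))$ queries. Both bounds are optimal. For formulas with negations, equivalence queries are needed as well. Here we reduce the total number of queries made by a polynomial-time learner from $O(n^3)$ to $O(n\log^4 n)$, against a lower bound of $\Omega(n\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many systems can be observed only from the outside. An experimenter disables some components, checks whether the system still works, and tries to infer how the components are connected. Experiments are costly, so one wants to perform few of them. When the system is built by series and parallel composition, its behavior is given by a monotone \emph{read-once formula}. Series-parallel switching networks and fault trees without repeated events are standard examples.

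In the exact learning model of Angluin~\cite{angluin}, such an experiment is a \emph{membership query}: the learner chooses an assignment and receives the value of the unknown formula $f$. The learner may also be allowed \emph{equivalence queries}, in which it proposes a formula and, unless the proposal is correct, receives an assignment on which it errs.

Read-once formulas were among the first classes studied in learning theory~\cite{valiant}. Angluin, Hellerstein and Karpinski~\cite{ahk} gave two polynomial-time algorithms for them. The first learns monotone formulas over $n$ variables with $O(n^2)$ membership queries. The second allows negations and makes $O(n^3)$ membership queries and $O(n)$ equivalence queries. (With negations, membership queries alone are hopeless, since a conjunction of $n$ literals is true at a single point.) On the other hand, a read-once formula can be described with $O(n\log n)$ bits, and counting gives only an $\Omega(n\log n)$ lower bound. To our knowledge, neither upper bound has been improved since. \emph{We determine the query complexity of the first problem, and determine that of polynomial-time learning in the second up to logarithmic factors.}

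Our starting point is the approach of Emamjomeh-Zadeh and Kempe~\cite{ek} to learning hierarchical clusterings, which builds on Pearl and Tarsi~\cite{pt}. They insert the leaves of an unknown tree one by one. Each leaf is located by a binary search whose steps are simulated with a constant number of oracle queries. Since all queries occur inside these searches, noise can be handled by exchanging the search routine, at a constant factor in cost.

Two obstacles keep this approach from applying to formulas directly. First, a query to a formula says nothing about a particular leaf unless the other variables, including undiscovered ones, are set so that this leaf matters. Second, a new variable may be in parallel with an arbitrary subset of $d$ known components that are in series. Testing these components individually takes $d$ queries, which leads back to a quadratic bound.

\subsection*{Our Results and Techniques}

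We overcome both obstacles by inserting each variable into a coarser structure first (Section~\ref{sec:levels}). On insertion, a variable receives only a \emph{level} and a \emph{link} to one variable of the preceding level. Following the links yields an assignment at which the variable matters, although most of the formula is still unknown. The formula is determined by a \emph{covering} relation between consecutive levels, and single membership queries suffice to test this relation on whole sets of variables.

In Section~\ref{sec:monotone}, we insert all variables and only then learn the covering relation. Each variable is charged a constant number of binary searches. Thus, a monotone formula with $k$ leaves is learned deterministically with $O(k\log n)$ membership queries (Theorem~\ref{thm:monotone}). In Section~\ref{sec:noise}, the robust search of~\cite{ek,frpu} turns this into $O(k\log(n/\delta))$ noisy queries, where $\delta$ is the failure probability (Theorem~\ref{thm:noise}). Both bounds are tight for all $k$ (Theorem~\ref{thm:lower}).

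Section~\ref{sec:general} treats negations. Now the order of insertion is dictated by the counterexamples, so the learner must propose formulas before it knows the exact positions of the inserted variables. It guesses them with an online predictor that makes few mistakes. A binary search over the tree of the proposed formula converts each counterexample into either a new variable or a mistake of the predictor. The result is a polynomial-time learner making $O(n\log^4 n)$ queries in total (Theorem~\ref{thm:general}). This bound exceeds the lower bound by a factor of $\log^3 n$, and the learner makes $O(n\log^3 n)$ equivalence queries where that of~\cite{ahk} makes $O(n)$.

\subsection*{Related Work}

Work following~\cite{ahk} mainly enlarged the set of permitted gates, at the price of larger polynomial bounds~\cite{bhhk,bhh}, or changed the type of queries~\cite{cv}. See~\cite{bshouty,servedio} for surveys. We use several ideas from this literature. One is to describe a formula by the gates at which pairs of variables meet~\cite{gurvich,klnsw,ahk}. Others are to keep for each variable an assignment at which it matters~\cite{bhh}, to learn signs from counterexamples~\cite{ahk}, and to find relevant variables by binary search~\cite{bhl}. Our insertion step resembles the addition of an ear in a decomposition of a series-parallel graph~\cite{eppstein}.

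If running time is ignored, general results bound the number of queries by the logarithm of the size of the class times a certificate size~\cite{hegedus,hprw}. Read-once functions have certificates of non-membership of constant size~\cite{cfv}, so $O(n\log n)$ membership and equivalence queries suffice with unbounded computation. The contribution of Theorem~\ref{thm:general} is therefore a near-linear bound in \emph{polynomial time}. It borrows from these works the use of a small certificate to refute an inadmissible hypothesis. With membership queries alone, the relevant certificates have size $\Omega(n)$, already for a conjunction, and the general results give nothing subquadratic. Theorem~\ref{thm:monotone} thus improves the known bound even for learners with unbounded computation.

The predictor in Section~\ref{sec:general} is not new. It is the matrix exponentiated gradient method~\cite{trw}, applied to matrices with a factorization of small norm as in~\cite{hks,hpp}. We include its short analysis in Appendix~\ref{app:predictor}.

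\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Read-Once Formulas}

There are $n\ge2$ Boolean variables. A \emph{read-once formula} is a constant, or a rooted binary tree whose internal nodes are \AndG{} and \OrG{} gates and whose leaves are literals of distinct variables. It is \emph{monotone} if no literal is negated. We fix one tree $T$ for the unknown function $f$ and write $k$ for its number of leaves. The learner does not know $k$. It succeeds if it outputs a read-once formula computing $f$.

Two variables of $T$ \emph{meet} at their lowest common ancestor. Let $G_f$ be the graph on the variables of $T$ in which two variables are adjacent if they meet at an \AndG{} gate. When all other variables are fixed, a function that still depends on both is computed by the gate at which they meet. This gives the following.

\begin{proposition}\label{prop:meet}
If fixing all variables other than $x$ and $z$ turns $f$ into the conjunction (disjunction) of their literals, then $x$ and $z$ meet at an \AndG{} gate (\OrG{} gate).
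\end{proposition}

We also use the classical correspondence between formulas and cographs.

\begin{proposition}[\cite{gurvich,klnsw,cps}]\label{prop:cograph}
A nonempty graph equals $G_h$ for some read-once formula $h$ if and only if it has no induced path on four vertices. The graph and the signs of the literals determine the function $h$. Given a graph, one can find such a formula or such a path in polynomial time.
\end{proposition}

\subsection{Queries}

A membership query at an assignment $a$ returns $f(a)$. An equivalence query consists of a read-once formula $h$. It either confirms that $h$ computes $f$, or returns an adversarially chosen $a$ with $h(a)\ne f(a)$. In the \emph{noisy model}, the answer to each membership query is independently guaranteed to be correct with constant probability $p\in(\frac12,1)$, and is arbitrary otherwise. Repeating a query gives a fresh answer.

The following lower bounds are standard in nature. They are proved in Appendix~\ref{app:lower}.

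\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, $1\le k\le n$ and $0<\delta\le\frac13$.
\begin{enumerate}
\item Learning monotone read-once formulas with at most $k$ leaves with probability $\frac23$ requires $\Omega(k\log n)$ membership queries.
\item In the noisy model, learning them with probability $1-\delta$ requires $\Omega(k\log(n/\delta))$ membership queries.
\item A deterministic learner for read-once formulas requires $\Omega(n\log n)$ membership and equivalence queries in total.
\end{enumerate}
\end{theorem}

\subsection{Searches}\label{sec:searches}

Let $b_0,\dots,b_m$ be bits with $m=O(n)$ and $b_0\ne b_m$, each of which can be evaluated with $O(1)$ membership queries. Binary search finds an index $j$ with $b_{j-1}\ne b_j$ using $O(\log n)$ queries. We call this a \emph{search}, and a \emph{monotone search} if the sequence changes only once.

\begin{proposition}\label{prop:minimal}
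Let $\varphi$ be a monotone predicate on the subsets of a set $Z$ of variables, with $\varphi(\emptyset)=0$ and $\varphi(Z)=1$, that can be evaluated with one query. An inclusion-minimal set $P$ with $\varphi(P)=1$ can be found with $|P|$ monotone searches and $O(|P|)$ further queries.
\end{proposition}

\begin{proof}
Order $Z$ and start with $P=\emptyset$. While $\varphi(P)=0$, find the shortest prefix $Z'$ of $Z$ with $\varphi(P\cup Z')=1$, move its last element $y$ to $P$, and replace $Z$ by $Z'\setminus\{y\}$. This preserves $\varphi(P\cup Z)=1$. The final set without $y$ is contained in a set on which $\varphi$ was $0$ when $y$ was chosen, so the final set is minimal.
\end{proof}

\section{Navigating a Partially Known Formula}\label{sec:levels}

In this section, we develop the structure shared by all our algorithms. We assume that $f$ is not constant. The ``value'' of a variable of $T$ always means the value of its literal, so that $f$ is monotone in these values.

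\subsection{Levels and Covers}

A \emph{top} $T'$ of $T$ is a set of nodes that contains the root and, with each other node, contains its parent and its sibling. The nodes of $T'$ without children in $T'$ are its \emph{terminals}, and the others are its \emph{gates}. We regard $f$ as a function of the values of the terminals. A top is \emph{layered} by assigning a \emph{level} $\lambda(g)$ to each of its nodes, such that the root has level $0$ and:
\begin{itemize}
\item An \AndG{} gate of even level, or an \OrG{} gate of odd level, is called \emph{plain}. Both its children have the same level as the gate.
\item Any other gate $g$ is called a \emph{step}. One child has level $\lambda(g)$. The other, called the \emph{side child}, has level $\lambda(g)+1$.
\end{itemize}

Let $\core(g)$ be the set of terminals of level $\lambda(g)$ in the subtree of $g$. A terminal $v$ \emph{covers} a terminal $u$ if there is a step with $u$ in its core and $v$ in the core of its side child. We add an artificial terminal $\bot$ of level $-1$, which is covered by all terminals of level $0$. Let $\spn(v)$ be the set of terminals that $v$ covers.

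For $0\le j\le\lambda(v)$, let $\anc_j(v)$ be the lowest node of level $j$ on the path from the root to $v$. If $\lambda(v)=j+1\ge1$, then
\begin{equation}\label{eq:span}
\spn(v)=\core(\anc_j(v)).
\end{equation}
The cores of two nodes of the same level are nested or disjoint, and the members of one core have the same ancestors at smaller levels. Hence:

\begin{proposition}\label{prop:laminar}
The spans of two terminals of the same level are nested or disjoint. All members of one span have the same span.
\end{proposition}

A terminal is \emph{closed} if it has even level and value $1$, or odd level and value $0$. Otherwise it is \emph{open}. We regard $\bot$ as always open. Starting from the largest level, call a terminal \emph{live} if it is open and no live terminal covers it.

\begin{lemma}\label{lem:live}
$f=1$ if and only if $\bot$ is live.
\end{lemma}

\begin{proof}
Call a node \emph{active} if it has even level and value $0$, or odd level and value $1$. A terminal is active iff it is open. A plain gate is active iff one of its children is. A step is active iff its side child is inactive and its other child is active.

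Let $g$ be the root or a side child. By these rules, $g$ is active iff some $u\in\core(g)$ is open and every step on the path from $g$ to $u$ has an inactive side child. The cores of these side children consist of exactly the terminals covering $u$. By downward induction on the level, $g$ is therefore active iff $\core(g)$ contains a live terminal. For the root, this says that $f=0$ iff a live terminal covers $\bot$.
\end{proof}

The learner fixes a \emph{background assignment} $\sigma$ with $f(\sigma)=1$, and maintains a growing set of \emph{placed} variables, whose signs it knows. It does not know $T'$, but the following will always hold.

\begin{invariant}\label{inv}
There is a layered top $T'$ with these properties.
\begin{enumerate}
\item Every placed variable $v$ is a terminal. The learner knows $\lambda(v)$ and a member $\lnk(v)$ of $\spn(v)$ that is either placed or $\bot$.
\item Every other terminal of $T'$, called a \emph{stub}, is closed under $\sigma$.
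\item The core of every gate of $T'$ contains a placed variable.
\end{enumerate}
\end{invariant}

Initially, nothing is placed, and $T'$ consists of the root as its only stub.

Let $u$ be a placed variable or $\bot$, and let $i=\lambda(u)$. Its \emph{chain} is given by $u^i=u$ and $u^{j-1}=\lnk(u^j)$, and ends in $u^{-1}=\bot$. Let $t_u$ be the assignment to the placed variables that opens those in the chain and closes all others. We write $f(t,\tau)$ for the value of $f$ when the placed variables follow $t$ and the unplaced ones follow $\tau$.

\subsection{Simulating Structural Tests with Membership Queries}

\begin{lemma}\label{lem:tests}
Let $u$ be a placed variable or $\bot$, of level $i$. Each of the following can be decided with one membership query.
\begin{itemize}
\item $\Hit(u,Y)$, for a set $Y$ of placed variables of level $i+1$: does some member of $Y$ cover $u$?
\item $\Free(u,R,Y)$, for a set $R$ of placed variables covering $u$ and a set $Y$ of placed variables of level $i+2$: is some member of $R$ covered by no member of $Y$?
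\end{itemize}
\end{lemma}

\begin{proof}
Start from $(t_u,\sigma)$, and open $Y$, respectively $R\cup Y$. For $j<i$, the only open terminal of level $j+1$ is $u^{j+1}$, so $u^j$ is live iff $u^{j+1}$ is not. By Lemma~\ref{lem:live}, the value of $f$ reveals whether $u$ is live. In both cases, $u$ fails to be live exactly when the answer is yes.
\end{proof}

\begin{lemma}\label{lem:pair}
For two placed variables $x\ne z$, one monotone search decides whether they are adjacent in $G_f$. The search only asks whether certain placed variables cover others.
\end{lemma}

\begin{proof}
For $j\ge0$, let $\psi(j)$ be the statement ``$x^j$ covers $z^{j-1}$, or $z^j$ covers $x^{j-1}$,'' where a clause is false if it refers to a nonexistent chain member. Then $\psi(0)$ is true. By \eqref{eq:span} and downward induction on $j$, we have $x^j\in\core(\anc_j(x))$ and, for $j\ge1$, $\spn(x^j)=\core(\anc_{j-1}(x))$. The same holds for $z$.

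Let $x$ and $z$ meet at $g$, and let $l=\lambda(g)$. For $1\le j\le l$, we have $\anc_{j-1}(x)=\anc_{j-1}(z)$, so $\psi(j)$ is true. If $j-1$ is at least the level of both children of $g$, then $\anc_{j-1}(x)$ and $\anc_{j-1}(z)$, if both exist, lie in the subtrees of different children. So $\psi(j)$ is false. This determines $\psi$ when $g$ is plain. When $g$ is a step with, say, $z$ below its side child, only $j=l+1$ remains. Here $\spn(z^{l+1})=\core(g)\ni x^l$, so $\psi(l+1)$ is true.

Thus $\psi(j)$ holds exactly for $j\le J$, where $J=l$ if $g$ is plain and $J=l+1$ if $g$ is a step. In both cases, $g$ is an \AndG{} gate iff $J$ is even. We find $J$ by a search, evaluating $\psi$ with Lemma~\ref{lem:tests}.
\end{proof}

Next, we describe $f$ near the point $(t_u,\sigma)$. Let $i=\lambda(u)$, and call a chain member $u^j$ \emph{principal} if $j\equiv i\pmod2$. Let $N_u$ consist of
\begin{itemize}
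\item the principal chain members other than $\bot$, and
\item every terminal $v$ that covers a principal $u^j$, provided that $j=i$ or that $u^{j+2}$ does not cover $v$.
\end{itemize}

\begin{lemma}\label{lem:canonical}
If $i$ is even, all members of $N_u$ have value $0$ at $(t_u,\sigma)$, and on the assignments to the terminals that lie above this point, $f$ is the disjunction of $N_u$. If $i$ is odd, they have value $1$, and on the assignments below this point, $f$ is the conjunction of $N_u$.
\end{lemma}

\begin{proof}
At $(t_u,\sigma)$, the principal members of $N_u$ are open. Its other members are closed, because no non-principal chain member belongs to $N_u$. This gives the claimed values.

Moving in the stated direction can only close terminals whose level has the parity of $i$, and open terminals of the other parity. Afterwards, every open terminal with the parity of $i$ is principal, and the non-principal chain members are still open. So if a principal $u^{j+2}$ is not live, then $u^{j+1}$ is live and $u^j$ is not. Hence the principal member of smallest level, which is $u^0$ or $\bot$, is live iff all principal members are. By Lemma~\ref{lem:live}, this is equivalent to $f=0$ for even $i$, and to $f=1$ for odd $i$.

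By downward induction on $j$, all principal members are live iff all of them are open and every open terminal covering a principal $u^j$ has $j<i$ and is covered by $u^{j+2}$. This says exactly that no member of $N_u$ has changed its value.
\end{proof}

\subsection{Inserting Variables}

Let $u$ be a placed variable or $\bot$. We call $(u,\tau)$ a \emph{lead} if one of the following holds, where inequalities refer to the unplaced variables of $T$:
\begin{itemize}
\item $\lambda(u)$ is even, $\tau\ge\sigma$, and $f(t_u,\tau)=1$; or
\item $\lambda(u)$ is odd, $\tau\le\sigma$, and $f(t_u,\tau)=0$.
\end{itemize}
For a set $P$ of unplaced variables, let $\sigma_P$ be $\sigma$ with the variables of $P$ flipped. Algorithm~\ref{alg:grow} uses a lead to place new variables.

\begin{algorithm}[ht]
\caption{$\Grow(u,\tau)$}\label{alg:grow}
\begin{algorithmic}[1]
\STATE Among the unplaced variables on which $\tau$ and $\sigma$ differ, find a minimal set $P$ with $f(t_u,\sigma_P)\ne f(t_u,\sigma)$.
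\STATE Search for the smallest $j$ such that $u^j$ is principal and $f(t_{u^j},\sigma_P)\ne f(t_{u^j},\sigma)$.
\STATE Place an arbitrary $y\in P$ at level $j+1$, with link $u^j$.
\STATE Place the other members of $P$ at level $j+2$, with link $y$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:grow}
Given a lead, \Grow{} places a nonempty set $P$ of variables and preserves Invariant~\ref{inv}. It uses $|P|+1$ monotone searches and $O(|P|)$ further queries. If no stub covered a given placed variable (or $\bot$) before the call, none does afterwards.
\end{lemma}

\begin{proof}
Let $\lambda(u)$ be even. For the odd case, exchange $0$ with $1$, \AndG{} with \OrG{}, and even with odd.

The predicate in line~1 is monotone, so Proposition~\ref{prop:minimal} applies. By Lemma~\ref{lem:canonical}, it holds for a set $Q$ iff some stub in $N_u$ is open under $\sigma_Q$. By minimality, $P$ lies in the subtree of a single stub $H\in N_u$. Moreover, when all variables outside $P$ follow $\sigma$, the node $H$ computes the conjunction of $P$.

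Let $r=\lambda(H)$, which is odd. By the definition of $N_u$, the stub $H$ covers $u^{r-1}$, and for principal $u^j$ we have $H\in N_{u^j}$ iff $j\ge r-1$. Since $H$ is the only stub that is open under $\sigma_P$, the search in line~2 is monotone and returns $j=r-1$.

Call a node in the subtree of $H$ \emph{marked} if its own subtree contains a member of $P$. Because $H$ computes the conjunction of $P$, we have two facts. A gate with two marked children is an \AndG{} gate. An unmarked child of a marked gate has value $1$ under $\sigma$ if the gate is an \AndG{}, and value $0$ if it is an \OrG{}.

Extend $T'$ by the marked nodes and their children. Give level $r$ to the nodes on the path from $H$ to $y$, and level $r+1$ to the other marked nodes. An unmarked child of a marked gate $g$ becomes a stub. Its level is the even member of $\{\lambda(g),\lambda(g)+1\}$ if $g$ is an \AndG{}, and the odd member otherwise. The new stubs are thus closed under $\sigma$. The result is layered:
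\begin{itemize}
\item An \OrG{} gate on the path has an unmarked child of level $r$, and is plain.
\item An \AndG{} gate on the path is a step, whose side child is the one off the path.
\item A marked \AndG{} gate off the path has two children of level $r+1$, and is plain.
\item A marked \OrG{} gate off the path is a step, whose side child is the unmarked one.
\end{itemize}
Every marked node has a member of $P$ in its core. The variable $y$ lies in $\core(H)$, so it covers $u^{r-1}$. Every other member of $P$ lies in the core of the side child of a step on the path, so it covers $y$. Nothing changes among the old terminals other than $H$. This proves the invariant.

Finally, a new stub covers a terminal outside the subtree of $H$ only if it lies in $\core(H)$. In that case, $H$ covered that terminal before the call.
\end{proof}

\section{An Insertion Algorithm for Monotone Formulas}\label{sec:monotone}

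We now prove our main result. Algorithm~\ref{alg:monotone} first places all variables of $T$, and then learns the covering relation one level at a time.

\begin{theorem}\label{thm:monotone}
Algorithm~\ref{alg:monotone} learns every nonconstant monotone read-once formula with $k$ leaves in polynomial time. It uses at most $6k$ monotone searches and $O(k)$ further membership queries, and hence $O(k\log n)$ queries in total.
\end{theorem}

\begin{algorithm}[ht]
\caption{\textsc{LearnMonotone}}\label{alg:monotone}
\begin{algorithmic}[1]
\STATE If $f(\mathbf 0)=f(\mathbf 1)$, return this constant. Otherwise, let $\sigma=\mathbf 1$.
\FOR{$u=\bot$, and then for each variable $u$ that is ever placed at an odd level}
\WHILE{$f(t_u,\mathbf 0)=0$}
\STATE $\Grow(u,\mathbf 0)$.
\ENDWHILE
\ENDFOR
\STATE For each level $i\ge0$ that contains a placed variable, run $\textsc{LearnCovers}(i)$.
\STATE Compute $G_f$ from the covering relation, and return the corresponding formula.
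\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:allplaced}
When the loop in Algorithm~\ref{alg:monotone} ends, all variables of $T$ are placed.
\end{lemma}

\begin{proof}
Every call to \Grow{} receives a lead. Every stub has value $1$ under $\sigma=\mathbf 1$, and hence has even level. It has value $0$ under $\mathbf 0$. A stub covering $u$ belongs to $N_u$, so by Lemma~\ref{lem:canonical}, no stub covers $u$ when the loop for $u$ ends. By Lemma~\ref{lem:grow}, this remains so. But by \eqref{eq:span} and the third part of Invariant~\ref{inv}, every stub covers $\bot$ or a placed variable, necessarily of odd level. Hence no stub is left.
\end{proof}

Fix a level $i$. Let $x_1,\dots,x_m$ be its variables, let $Y$ be the set of variables of level $i+1$, and let $\cov(x)\subseteq Y$ be the set of variables covering $x$. The sets $\cov(x_a)$ may have quadratic total size, so we cannot afford a search for each of their members. Instead, we assign each member of $Y$ to the first variable that it covers:
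\[
K_a=\cov(x_a)\setminus\bigcup_{c<a}\cov(x_c).
\]
If $\cov(x_a)\ne K_a$, we say that $x_a$ \emph{branches from} $b$, where $b<a$ is the largest index with $K_b\cap\cov(x_a)\ne\emptyset$.

\begin{proposition}\label{prop:branch}
If $x_a$ branches from $b$, then
$\cov(x_a)=K_a\cup(K_b\cap\cov(x_a))\cup(\cov(x_b)\setminus K_b)$.
\end{proposition}

\begin{proof}
Choose $v\in K_b\cap\cov(x_a)$. Let $v'\in K_c$ with $c<b$, and suppose that $v'$ covers one of $x_a,x_b$. Then the spans of $v$ and $v'$ intersect. As $v'$ covers $x_c$ and $v$ does not, Proposition~\ref{prop:laminar} gives $\spn(v')\supseteq\spn(v)\supseteq\{x_a,x_b\}$. So $\cov(x_a)$ and $\cov(x_b)$ agree on $K_1\cup\dots\cup K_{b-1}$. The claim follows from the maximality of $b$.
\end{proof}

It remains to find $K_b\cap\cov(x)$ for the variables $x$ that branch from $b$. The spans of the members of $K_b$ all contain $x_b$, so they are totally ordered by inclusion. This is a sorting problem, which the second loop of Algorithm~\ref{alg:covers} solves by repeated selection.

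\begin{algorithm}[ht]
\caption{\textsc{LearnCovers}$(i)$}\label{alg:covers}
\begin{algorithmic}[1]
\STATE Initialize $K_1,\dots,K_m$ and $C_1,\dots,C_m$ as empty sets.
\FOR{$a=1,\dots,m$}
\WHILE{$\Hit(x_a,\;Y\setminus(K_1\cup\dots\cup K_a))$}
\STATE Search this set for a variable covering $x_a$, and add it to $K_a$.\label{ln:K}
\ENDWHILE
\IF{$\Hit(x_a,\;K_1\cup\dots\cup K_{a-1})$}
\STATE Search for the largest $b$ with $\Hit(x_a,\;K_b\cup\dots\cup K_{a-1})$, and add $x_a$ to $C_b$.\label{ln:C}
\ENDIF
\ENDFOR
\FOR{$b=1,\dots,m$}
\STATE Let $u=\lnk(x_b)$, $R=C_b$ and $Y'=K_b$.
\WHILE{$R\ne\emptyset$}
\IF{$\Free(u,R,Y')$}
\STATE Search for an $x\in R$ that no member of $Y'$ covers, and delete it from $R$.\label{ln:x}
\STATE Record that $K_b\cap\cov(x)=K_b\setminus Y'$.
\ELSE
\STATE Search for the shortest prefix $Y''$ of $Y'$ for which $\Free(u,R,Y'')$ is false.\label{ln:y}
\STATE Delete the last member of $Y''$ from $Y'$.
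\ENDIF
\ENDWHILE
\ENDFOR
\STATE Compute $\cov(x_1),\dots,\cov(x_m)$ in this order, using Proposition~\ref{prop:branch}.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:covers}
Algorithm~\ref{alg:covers} finds $\cov(x_a)$ for all $a$, using at most $2(m+|Y|)$ monotone searches and $O(m+|Y|)$ further queries.
\end{lemma}

\begin{proof}
The searches in lines~\ref{ln:K} and~\ref{ln:x} look for the shortest prefix of the given set on which \Hit{}, respectively \Free{}, is true. So all searches are monotone. The first loop computes the sets $K_a$, and the sets $C_b$ of variables branching from $b$, by their definitions.

Each $x\in C_b$ lies in a common span with $x_b$. By Proposition~\ref{prop:laminar}, it covers $u=\lnk(x_b)$, so the calls to \Free{} are legitimate. In line~\ref{ln:y}, the spans of $Y''$ are totally ordered, and their union contains $R$ only after the last one is added. The last member of $Y''$ therefore covers all of $R$ by itself. Consequently, when $x$ is deleted from $R$, it is covered by every variable deleted from $Y'$ so far, and by no remaining one. This is what the algorithm records.

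Each member of $Y$ is responsible for at most one search in each of lines~\ref{ln:K} and~\ref{ln:y}. Each $x_a$ is responsible for at most one in each of lines~\ref{ln:C} and~\ref{ln:x}. Every other query either triggers a search or is one of two unsuccessful tests for some $x_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
By Lemmas~\ref{lem:allplaced} and~\ref{lem:covers}, the algorithm learns all levels, links and covers. Lemma~\ref{lem:pair} then yields $G_f$ without further queries, and Proposition~\ref{prop:cograph} yields the formula. The calls to \Grow{} use at most $2k$ searches. Each variable takes part in at most two calls to \textsc{LearnCovers}, so these use at most $4k$ searches. There are $O(k)$ other queries.
\end{proof}

\section{Coping with Noisy Answers}\label{sec:noise}

Repeating every query $\Theta(\log(n/\delta))$ times would make Algorithm~\ref{alg:monotone} robust, but would cost a logarithmic factor. As in~\cite{ek}, we avoid this by making each search robust as a whole.

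\begin{theorem}\label{thm:noise}
In the noisy model, there is a polynomial-time algorithm that, with probability at least $1-\delta$, learns a nonconstant monotone read-once formula with $k$ leaves after $O(k\log(n/\delta))$ membership queries. The hidden constant depends only on $p$.
\end{theorem}

A \emph{vertex query} to a node of a known tree reports either that the node is an unknown target, or which neighbor is closer to the target. We use the following result, which is proved in the appendix of~\cite{ek} by adapting the walk of Feige et al.~\cite{frpu}.

\begin{lemma}[\cite{ek}]\label{lem:walk}
Suppose that each vertex query is answered correctly with probability $p>\frac12$, independently, and arbitrarily otherwise. In a tree of diameter $D$, the target can be found with probability $1-\delta'$ using $O(D+\log(1/\delta'))$ vertex queries.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
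Consider a monotone search. Build a balanced binary tree whose leaves are the possible positions of the change, in order, and let the true position be the target. Each node corresponds to an interval of positions. The correct answer to a vertex query is determined by at most three bits of the sequence: those at the two ends of the interval and at the boundary between its halves. We evaluate each by a majority vote over a constant number of repetitions, chosen so that all are correct with probability at least $p$. By Lemma~\ref{lem:walk}, the search succeeds with probability $1-\delta'$ using $O(\log(n/\delta'))$ queries.

Every query outside a search is replaced by a majority vote over $O(\log(1/\delta'))$ repetitions. Until the first failure, the execution follows the noiseless one, which consists of $O(k)$ monotone searches and single queries by Theorem~\ref{thm:monotone}. A union bound with $\delta'=\delta/(cn)$, for a large enough constant $c$, completes the proof.
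\end{proof}

\section{Formulas with Negations}\label{sec:general}

We return to correct answers, and allow negated literals and equivalence queries.

\begin{theorem}\label{thm:general}
There is a deterministic polynomial-time algorithm that learns every read-once formula using $O(n\log^3 n)$ equivalence queries and $O(n\log^4 n)$ membership queries. All its hypotheses are read-once formulas.
\end{theorem}

Let $\sigma$ be an arbitrary assignment. We may assume that $f(\sigma)=1$, since otherwise we learn $\neg f$, which is read-once by De Morgan's laws. The proof rests on two lemmas. The first, proved in Appendix~\ref{app:predictor}, provides a guess for $G_f$. In it, variables outside $T$ count as isolated vertices of $G_f$.

\begin{lemma}\label{lem:predictor}
There is a deterministic polynomial-time procedure that maintains a graph $\widehat G$ on the $n$ variables and updates it upon each \emph{correction}, that is, each time it is given a pair on which $\widehat G$ and $G_f$ differ. Every sequence of corrections has length $O(n\log^3 n)$.
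\end{lemma}

The second lemma is the main step.

\begin{lemma}\label{lem:counter}
Let $h$ be a read-once formula whose leaves are the literals of the placed variables, or let $h=1$ if none are placed. Given an assignment $a$ with $h(a)\ne f(a)$, the learner can find one of the following:
\begin{itemize}
\item a pair of placed variables on which $G_h$ and $G_f$ differ; or
\item a lead $(u,\tau)$ such that it knows the signs of all variables on which $\tau$ and $\sigma$ differ.
\end{itemize}
This takes $O((s+1)\log n)$ membership queries, where $s$ is the number of signs newly learned in the process.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The algorithm proceeds in rounds. In each round, it considers the subgraph of $\widehat G$ induced by the placed variables.

If this graph has an induced path on four vertices, the algorithm tests the six pairs among them using Lemma~\ref{lem:pair}. Since $G_f$ has no such path, one of the pairs is a correction.

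Otherwise, Proposition~\ref{prop:cograph} provides a formula $h$ with this graph, and the algorithm makes an equivalence query with $h$. (If nothing is placed, it uses $h=1$.) If $h$ is correct, it stops. If not, Lemma~\ref{lem:counter} yields a correction or a lead. A lead is passed to \Grow{}, which places at least one new variable, all of known sign.

Hence there are $O(n\log^3 n)$ rounds. Learning signs and running \Grow{} take $O(n\log n)$ membership queries overall. Apart from these, each round takes $O(\log n)$ membership queries and at most one equivalence query.
\end{proof}

The rest of this section proves Lemma~\ref{lem:counter}. We assume that $f(a)=1$ and $h(a)=0$. The opposite case is obtained by exchanging $0$ with $1$, \AndG{} with \OrG{}, and even with odd. It includes the situation in which nothing is placed. There, the assignment $\tau$ found in Section~\ref{sec:signs} already gives the lead $(\bot,\tau)$.

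\subsection{Learning Signs}\label{sec:signs}

Let $W$ be the set of variables whose signs are known. Let $\tau$ make the literals of the unplaced members of $W$ true, and agree with $\sigma$ outside $W$. Then $\tau\ge\sigma$.

Suppose that $f(a,\tau)=0$. Change this point to agree with $a$ outside $W$. The new point arises from $a$ by making literals true, so $f$ is $1$ on it. A search along a shortest path between the two points in the Boolean cube finds a variable outside $W$ whose flip changes $f$. This reveals its sign. We add it to $W$, update $\tau$, and repeat.

After $s$ searches, we have $f(a,\tau)=1$. For a set $B$ of placed variables, let $F(B)$ be the value of $f$ when the placed variables with value $1$ are exactly those in $B$, and the unplaced variables follow $\tau$. The function $F$ is monotone, and one query evaluates it.

\subsection{Binary Search in the Hypothesis}

We select a subtree $M$ of $h$ all of whose nodes are false under $a$. It contains the root, both children of each of its \OrG{} gates, and one false child of each of its \AndG{} gates. For a node $g$ of $M$, define two sets of variables:
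\begin{itemize}
\item $A_g$ consists of the variables that meet $g$ in $h$ at an \AndG{} gate strictly above $g$.
\item $B_g$ consists of $A_g$ and the variables below $g$ in $h$ that are not leaves of $M$.
\end{itemize}
Call $g$ \emph{positive} if $F(B_g)=1$. The root is positive, because its set contains every placed variable that has value $1$ under $a$.

We find a positive node without positive children in $M$ by the separator search used in~\cite{pt,ek}. We maintain a connected set $C$ of nodes of $M$, initially all of them. Its topmost node is positive, and no child of a node of $C$ that lies outside $C$ is positive. While $|C|\ge2$, choose an edge that splits $C$ into two parts of size at most $(2|C|+1)/3$. Such an edge exists in every tree of maximum degree three. Test the lower endpoint of this edge. Keep the lower part if this node is positive, and the upper part otherwise. After $O(\log n)$ queries, a single node $g$ remains.

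The node $g$ is not an \AndG{} gate, because such a gate has the same set $B_g$ as its child in $M$. Two cases remain.

\paragraph{$g$ is an \OrG{} gate.}
Let $c,c'$ be its children, and write $B_c=A_g\cup D$ and $B_{c'}=A_g\cup D'$, where $D$ lies below $c$ and $D'$ lies below $c'$. Then
\[
F(A_g\cup D)=F(A_g\cup D')=0,\qquad F(A_g\cup D\cup D')=1.
\]
Search for the shortest prefix $D_1$ of $D$ with $F(A_g\cup D_1\cup D')=1$. Then search for the shortest prefix $D_1'$ of $D'$ with $F(A_g\cup D_1\cup D_1')=1$. Both prefixes are nonempty. Let $z$ and $z'$ be their last members. Removing either one from $A_g\cup D_1\cup D_1'$ makes $F$ zero. By Proposition~\ref{prop:meet}, $z$ and $z'$ are adjacent in $G_f$. In $h$, they meet at the \OrG{} gate $g$, so they form the desired pair.

\paragraph{$g$ is a leaf $x$.}
Then $B_x=A_x$ is the neighborhood of $x$ in $G_h$, and $F(A_x)=1$. Let $u$ be whichever of $x$ and $\lnk(x)$ has even level, so that $x\in N_u$. If $f(t_u,\tau)=1$, then $(u,\tau)$ is the desired lead.

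Otherwise, start from $(t_u,\tau)$ and set the variables of $A_x$ to $1$ one at a time. At the end, $f=1$ by monotonicity. A search finds the variable $z\in A_x$ at which $f$ changes. All these points lie above $(t_u,\sigma)$, so Lemma~\ref{lem:canonical} shows that $z\in N_u$. By the same lemma, a suitable restriction of $f$ is $x\vee z$. By Proposition~\ref{prop:meet}, $x$ and $z$ are not adjacent in $G_f$, although they are adjacent in $G_h$. This completes the proof of Lemma~\ref{lem:counter}.

\section{Conclusion and Open Problems}\label{sec:conclusion}

Monotone read-once formulas can be learned with $\Theta(n\log n)$ membership queries, and constant independent noise changes this by only a constant factor. The counting bound is $n\log_2 n-O(n)$, whereas our algorithm spends up to six searches on each variable. We do not know the optimal leading constant.

For formulas with negations, we leave a factor of $\log^3 n$ between the polynomial-time upper bound and the lower bound. A better predictor in Lemma~\ref{lem:predictor} would reduce it directly. It would also be interesting to know how few membership queries suffice when only $O(n)$ equivalence queries are allowed.

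Theorem~\ref{thm:monotone} does not extend to arbitrary threshold gates. Split the variables into $n/2$ hidden pairs, and let $f=1$ if at least $n/2-1$ pairs have both members true. A query is informative only if it has exactly two zeros, and it then tests whether they form a pair. Finding a hidden perfect matching by such tests takes $\Omega(n^2)$ queries. Which monotone gates of bounded fan-in still permit $O(n\log n)$ membership queries?

\appendix

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\paragraph{Part 1.}
Each sequence of $k$ distinct variables gives a formula $x_1\wedge(x_2\vee(x_3\wedge\cdots))$ with alternating gates. Its graph determines the sequence up to exchanging the last two variables. So there are at least $\frac12\,n!/(n-k)!\ge\frac12(n/e)^k$ such functions. For fixed random bits, a learner making $q$ queries has at most $2^q$ possible outputs. To succeed with probability $\frac23$, it needs $2^q\ge\frac13(n/e)^k$.

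\paragraph{Part 2.}
By Part 1, it suffices to prove a bound of $\Omega(k\log(1/\delta))$. Let each answer be flipped with probability $1-p$. Let $f=x_1\wedge\dots\wedge x_k$, and let $f_i$ omit $x_i$. The sets $D_i=\{a: f(a)\ne f_i(a)\}$ are pairwise disjoint. Let $q_i$ be the expected number of queries in $D_i$ when the target is $f$.

By the chain rule, the Kullback--Leibler divergence between the transcripts for $f$ and $f_i$ is $q_i(2p-1)\ln\frac{p}{1-p}$. The learner outputs $f$ with probability at least $1-\delta$ in the first case and at most $\delta$ in the second. The divergence is therefore at least $(1-2\delta)\ln\frac{1-\delta}{\delta}$. Hence $q_i=\Omega(\log(1/\delta))$ for every $i$, and we sum over $i$.

\paragraph{Part 3.}
Maass and Tur\'an~\cite{mt} showed that a deterministic learner for a class of VC dimension $d$ needs $\Omega(d)$ membership and equivalence queries, even with arbitrary hypotheses. Let $m$ be the largest power of two with $2m\le n$. For a map $\pi$ from $\{0,\dots,m-1\}$ to itself, consider the read-once formula
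\[
f_\pi=\bigvee_{j\in\operatorname{im}\pi}\Bigl(y_j\wedge\bigvee_{i:\,\pi(i)=j}x_i\Bigr).
\]
For each $i$ and each bit position $b$, take the point at which $x_i$ is the only true $x$-variable and each $y_j$ equals bit $b$ of $j$. At this point, $f_\pi$ equals bit $b$ of $\pi(i)$. These $m\log_2 m$ points are shattered, so $d=\Omega(n\log n)$. \qed

\section{Proof of Lemma~\ref{lem:predictor}}\label{app:predictor}

Let $\ell=\lceil\log_{3/2}n\rceil$, $\gamma=1/\ell$ and $N=2n$. Identify the variables with $1,\dots,n$. For a pair $x<z$, let $v_{xz}\in\mathbb R^N$ be the unit vector with entries $1/\sqrt2$ in coordinates $x$ and $n+z$.

\begin{lemma}\label{lem:U}
There is a positive semidefinite $N\times N$ matrix $U$ with unit diagonal such that $v_{xz}^{\top}Uv_{xz}$ equals $1+\gamma$ if $x$ and $z$ are adjacent in $G_f$, and equals $1$ otherwise.
\end{lemma}

\begin{proof}
A binary tree with $m\ge2$ leaves has a node with between $m/3$ and $2m/3$ leaves in its subtree. Let $P$ be the set of these leaves. Any other leaf meets all of $P$ at the same gate. So the edges of $G_f$ leaving $P$ form a complete bipartite graph between $P$ and some set $Q$. Recurse on the trees induced by $P$ and by its complement. This partitions the edges of $G_f$ into complete bipartite graphs, with each variable in at most $\ell$ of them.

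For each such graph, with sides $P$ and $Q$, take the indicator vectors of $P\cup(n+Q)$ and of $Q\cup(n+P)$. Sum $\gamma ww^{\top}$ over all these vectors $w$. The entry $(x,n+z)$ of the sum is $\gamma$ if $xz$ is an edge, and $0$ otherwise. Its diagonal entries are at most $1$. Raising them to $1$ gives $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:predictor}]
The procedure maintains a symmetric matrix $Z$, initially $0$. For each pair, it approximates $\omega=v_{xz}^{\top}e^{Z}v_{xz}$ to within $\gamma/6$, and puts the pair in $\widehat G$ iff the approximation exceeds $1+\gamma/2$. Let $\eta=\gamma/12$. On a correction of the pair $x<z$, it adds $s\eta\,v_{xz}v_{xz}^{\top}$ to $Z$, where $s=1$ for a missing edge and $s=-1$ for a spurious one. After polynomially many updates, $Z$ has rational entries of polynomial magnitude, so a truncated Taylor series gives the approximations in polynomial time.

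Consider the potential $\Phi=\tr e^Z-\tr(UZ)$, which is initially $N$. If $\mu$ is the largest eigenvalue of $Z$, then $\Phi\ge e^{\mu}-N\mu\ge N-N\ln N$.

The Golden--Thompson inequality states that $\tr e^{A+B}\le\tr(e^Ae^B)$ for symmetric matrices $A,B$. Since $v_{xz}v_{xz}^{\top}$ is a projection, it shows that an update changes $\Phi$ by at most
\[
(e^{s\eta}-1)\,\omega-s\eta\,v_{xz}^{\top}Uv_{xz}.
\]
For a missing edge, $\omega\le1+2\gamma/3$, and the change is at most $(\eta+\eta^2)(1+2\gamma/3)-\eta(1+\gamma)$. For a spurious edge, $\omega\ge1+\gamma/3$, and the change is at most $-(\eta-\eta^2)(1+\gamma/3)+\eta$. Both expressions are at most $-\eta\gamma/3+2\eta^2=-\gamma^2/72$. Hence there are at most $72\,\ell^2N\ln N=O(n\log^3 n)$ corrections.
\end{proof}

\end{document}
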